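\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,mathtools,booktabs}
\usepackage[breaklinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\Amin}{\mathcal{A}^{\mathrm{min}}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bsl}{\backslash}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
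\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\El}{Ell}
\DeclareMathOperator{\Cu}{C}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator*{\fp}{f.p.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A direct proof of the twist-minimal trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the explicit trace formula of Booker, Lee and
Str\"ombergsson for twist-minimal Maass forms of weight $0$. We detect twist
minimality with one local test function at each prime, and read off the
coefficients of the formula from a small table of its values. The trace formula
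for $\Gamma_0(N)$ and the sieve over levels and twists are not needed. The
proof covers every nebentypus character for which twist-minimal forms exist,
and it corrects two terms in the original statement.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{BLS20}, Booker, Lee and Str\"ombergsson proved an explicit Selberg
trace formula for the Maass newforms whose conductor is least among their
twists. They first work out the trace formula for $\Gamma_0(N)$ with an
arbitrary character, then sieve out the oldforms, and finally sieve out the
twists of forms of smaller conductor. Much of the complexity of the first step
cancels in the others, and they ask \cite[Remarks~1.3]{BLS20} for a derivation
that avoids the detour. In this paper we give one. The formula is stated as
Theorem~\ref{thm:main} below.

The idea is to build twist minimality into the test function. For each prime
$p\mid N$ we write down a class function on $\GL_2(\Z_p)$ whose trace is $1$ on
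the twist-minimal representations with the given conductor and central
character, and $0$ on all other infinite-dimensional representations. The
values that we need fit in Table~\ref{tab:theta}, and the orbital integrals
are then geometric series.

\begin{remarks}\
\begin{itemize}
\item We start from the general adelic trace formula \cite{GJ79}, where
\cite{BLS20} starts from the general classical one. The other inputs are the
standard facts (F1) and (F2) on conductors in \S\ref{ss:prelim}, the character
table of $\GL_2(\F_p)$, and textbook results on the Selberg transform and
Dirichlet $L$-functions. No result of \cite{BLS20} is used. In particular, we
do not classify the cusps of $\Gamma_0(N)$, compute its scattering matrix,
count embeddings into Eichler orders, or need a formula for the conductor of a
twisted supercuspidal representation. The cancellation in \cite{BLS20} is also
explained: if $p^2\mid N$ and the character is imprimitive at $p$, then the
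test function kills every principal series.

\item Specializing the adelic trace formula by means of types is an established
method. The closest earlier work is the thesis of Palm \cite{Pal12}, which
treats one class of local representations at a time. Knightly \cite{Kni23} and
Knightly and Martin \cite{KM25} count holomorphic newforms with prescribed
supercuspidal components, and Tomczak \cite{Tom26} applies \cite{GJ79} to Maass
newforms of prime power conductor and trivial character. Child \cite{Chi21}
proves the holomorphic twist-minimal formula by sieving. The saving here comes
from treating all the types of a given conductor at once, so that no individual
supercuspidal representation of $\GL_2(\Q_p)$ has to be constructed.

\item Proposition~\ref{prop:cuspidal} is in substance part of the theory of
types of Casselman \cite{Cas73b} and Kutzko \cite{Kut78}; see also
\cite[\S3]{LW12}. The count of fixed vectors by twists that it uses appears in
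\cite{MY21}. We include a complete proof.

\item The authors of \cite{BLS20} evaluate the trace formula by computer to
verify Selberg's eigenvalue conjecture for small level and to classify even
Artin representations of small conductor. This paper replaces their proof of
the formula, that is, \cite[\S\S2--3]{BLS20}. We have neither repeated nor
simplified their computations.
\end{itemize}
\end{remarks}

The paper is organized as follows. In \S\S\ref{ss:prelim}--\ref{ss:statement}
we fix notation, state the theorem and compare it with the statement in
\cite{BLS20}. In \S\ref{sec:general} we recall the general trace formula and
evaluate its geometric terms for arbitrary class functions. In
\S\ref{sec:local} we choose the class functions and complete the proof.

\subsection{Preliminaries on twist-minimal forms}\label{ss:prelim}
Let $\chi=\prod_{p\mid N}\chi_p$ be an even Dirichlet character modulo $N$, of
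conductor $q$. A newform is \emph{twist minimal} if none of its twists by
Dirichlet characters has smaller conductor. For $\lambda>0$, let
$\Amin_\lambda(\chi)$ be the span of the twist-minimal Hecke--Maass newforms of
weight $0$, conductor $N$, character $\chi$ and Laplace eigenvalue $\lambda$.
The operator $T_1$ is the identity, and $T_{-1}$ is induced by the reflection
$\tau\mapsto-\bar\tau$ of the upper half plane $\HH$.

We regard $\chi_p$ also as a character of $\Z_p^\times$, trivial if $p\nmid N$.
Let $\omega$ be the finite order character of $\Q^\times\bsl\Ad^\times$ that
restricts to $\chi_p^{-1}$ on each $\Z_p^\times$. It is trivial on $\R^\times$.
Normalized newforms of conductor $N$ and character $\chi$ correspond to the
cuspidal representations $\pi$ of $\GL_2(\Ad)$ of conductor $N$ and central
character $\omega$ for which $\pi_\infty$ has an $\SO(2)$-fixed line. For
$n=\pm1$, the operator $T_n$ corresponds to the action of $\diag(n,1)$ on that
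line.

Write $a(\cdot)$ for conductor exponents. Every character of $\Z_p^\times$
comes from a Dirichlet character of $p$-power conductor. Hence a newform is
twist minimal if and only if each $\pi_p$ is, meaning that
$a(\pi_p\otimes\psi)\ge a(\pi_p)$ for all characters $\psi$ of $\Q_p^\times$.

Fix $p$. Put $K=\GL_2(\Z_p)$, and let $K_0(p^j)$ be the subgroup with lower left
entry in $p^j\Z_p$. We use two facts about an infinite-dimensional irreducible
admissible representation $\pi$ of $\GL_2(\Q_p)$ with central character
$\omega_p$.
\begin{enumerate}
\item[(F1)] We have $a(\pi)\ge a(\omega_p)$. For $j\ge a(\omega_p)$, the vectors
on which $\sm abcd\in K_0(p^j)$ acts by $\omega_p(d)$ (trivially, if $j=0$)
form a space of dimension $\max\{j+1-a(\pi),0\}$ \cite{Cas73a}.
\item[(F2)] Either $\pi$ is a principal series $\xi_1\boxplus\xi_2$ and
$a(\pi)=a(\xi_1)+a(\xi_2)$, or $\pi=\mathrm{St}\otimes\xi$ and
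$a(\pi)=\max\{1,2a(\xi)\}$, or $\pi$ is supercuspidal and
$a(\pi)\ge\max\{2,2a(\omega_p)\}$; see \cite{Sch02} and
\cite[Prop.~3.4]{Tun78}.
\end{enumerate}
By (F2), $a(\pi)=a(\omega_p)$ exactly when $\pi$ is a principal series with some
$\xi_i$ unramified. These representations are twist minimal, since
$a(\psi)+a(\omega_p\psi)\ge a(\omega_p)$. No other principal series is, as one
sees on twisting by $\xi_1^{-1}$. Also, twists of unramified representations
have even exponent, so $\pi$ is twist minimal whenever $a(\pi)=1$.

\begin{definition}\label{def:adm}
We call $\chi$ \emph{admissible} if for each $p\mid N$ the exponents
$e=\ord_pN$ and $s=\ord_pq$ satisfy $s=e$ or $2s\le e$, and moreover
$s\in\{e/2,e\}$ when $p=2$ and $e\ge4$ is even.
\end{definition}
Every even character that is minimal in the sense of
\cite[Definition~1.5]{BLS20} is admissible.

\subsection{The twist-minimal trace formula}\label{ss:statement}
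Let $g$ be an even, continuous, integrable function on $\R$, and put
$h(r)=\int_\R g(u)\ee^{iru}\,du$. The pair $(g,h)$ is of \emph{trace class} if,
for some $\delta>0$, the function $h$ is analytic and
$O((1+|r|)^{-2-\delta})$ in the strip $|\Im r|<\frac12+\delta$.

The coefficients $M$, $\mu$, $\Phi_{m,n}$, $\Psi_n$ and $H_{t,n}$ below are
products of local factors over $p\mid N$. To define the factors we write $\chi$
for $\chi_p$, which has modulus $p^e$ and conductor $p^s$. Throughout,
$n\in\{\pm1\}$, and $\delta_P$ is $1$ or $0$ according as $P$ holds or fails.

\subsubsection*{Identity term and constant eigenfunction}
Put $\mu(\chi)=-\delta_{s<e=1}$ and
$$
M=M(\chi)=\begin{cases}
p^{e-1}(p+1)&\text{if }s=e,\\
\frac{p-\chi(-1)}{\gcd(2,p-1,e)}\varphi(p^{e-1})&\text{if }s<e\le2,\\
\frac{p^2-1}{\gcd(2,p-1,e)}\varphi(p^{e-2})&\text{if }s<e\text{ and }e\ge3.
\end{cases}
$$

\subsubsection*{Parabolic terms}
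If $s=e$, put $\Phi_{m,n}(\chi)=\overline{\chi(m)}+\chi(nm)$ and
$\Psi_n(\chi)=1+\chi(n)$. If $s<e$, put $\Phi_{m,n}(\chi)=-1$ when $e=1$ and
$m\in\{p,p^2,\dots\}$, put $\Phi_{m,n}(\chi)=0$ otherwise, and put
$$
\Psi_1(\chi)=\begin{cases}
2&\text{if }e=1,\\
p^{1-e/2}M/(p-1)&\text{if }e\text{ is even},\\
2(p-1)p^{(e-3)/2}&\text{if }e\ge3\text{ is odd},
\end{cases}
\qquad
\Psi_{-1}(\chi)=\delta_{e=1}+\tfrac12\delta_{p=2,\,e\le3}.
$$

\subsubsection*{Elliptic and hyperbolic terms}
Let $t\in\Z$ be such that $D=t^2-4n$ is not a square. Write $D=d\ell^2$ with $d$
a fundamental discriminant and $\ell>0$, and set
$$
f=\ord_p\ell,\quad\eta=\Bigl(\frac dp\Bigr),\quad\kappa=2f+\delta_{p\mid d},
\quad W_p=1+(p-\eta)\frac{p^f-1}{p-1},\quad\alpha=\frac{\eta-1}{W_p}.
$$
Let $z=\frac12(t+2^{(\ord_2D)/2})$ if $p=2$ and $\ord_2D$ is even, and let
$z=t/2$ otherwise. Then $z\in\Z_p$. We read $\chi(z)$ as $1$ when $s=0$. For
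$s=e$ put
\begin{equation}\label{eq:Hprim}
H_{t,n}(\chi)=\begin{cases}
\chi(z)\bigl(2+\alpha\frac{M-2}{p-1}\bigr)&\text{if }\kappa\ge2e-1,\\
\chi\bigl(\frac{t+\sqrt D}2\bigr)+\chi\bigl(\frac{t-\sqrt D}2\bigr)
&\text{if }\kappa<2e-1\text{ and }\eta=1,\\
0&\text{otherwise,}
\end{cases}
\end{equation}
where $\sqrt D\in\Z_p$. For $s<e$ put
\begin{equation}\label{eq:Himprim}
H_{t,n}(\chi)=\begin{cases}
\alpha\chi(z)M/(p-1)&\text{if }\kappa\ge e-1,\\
-\alpha B&\text{if }\kappa=e-2,\\
0&\text{otherwise,}
\end{cases}
\end{equation}
where
$$
B=\begin{cases}
\frac12\sum_{\psi\bmod p,\ \psi^2=\chi}\psi(n)&\text{if }e=2,\\
\frac12\delta_{p>2}(p+1)p^{e-3}\chi(z)&\text{if }e\ge4\text{ is even},\\
p^{e-3}\chi(z)&\text{if }e\ge3\text{ is odd}.
\end{cases}
$$
Finally, put
$L(1,\psi_D)=\ell^{-1}L\bigl(1,(\frac d\cdot)\bigr)\prod_{p\mid\ell}W_p$ and
$$
A_{t,n}(g)=\begin{cases}
g\bigl(2\log\frac{|t|+\sqrt D}2\bigr)&\text{if }D>0,\\
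\frac{\sqrt{|D|}}\pi\int_\R\frac{g(u)\cosh(u/2)}{4\sinh^2(u/2)+|D|}\,du
&\text{if }D<0.
\end{cases}
$$

In the theorem, $\gamma$ is Euler's constant and $\Lambda$ is the von Mangoldt
function.
\begin{theorem}\label{thm:main}
Let $\chi$ be an even character modulo $N$, of conductor $q$. If $\chi$ is not
admissible, then $\Amin_\lambda(\chi)=\{0\}$ for all $\lambda$. If $\chi$ is
admissible, $n\in\{\pm1\}$ and $(g,h)$ is of trace class, then
\begin{align*}
\sum_{\lambda>0}&\tr T_n|_{\Amin_\lambda(\chi)}\,
h\Bigl(\sqrt{\lambda-\tfrac14}\Bigr)\\
&=-\delta_{n=1}\frac{M(\chi)}{12}\int_\R\frac{g'(u)}{\sinh(u/2)}\,du
-\mu(\chi)\int_\R g(u)\cosh(u/2)\,du\\
&\quad+\sum_{\substack{t\in\Z,\ D=t^2-4n\\\sqrt D\notin\Q}}
H_{t,n}(\chi)L(1,\psi_D)A_{t,n}(g)\\
&\quad+\Phi_{1,n}(\chi)\Bigl\{C_ng(0)-\int_0^\infty
\Bigl(\log\sinh\frac u2+\delta_{n=1}\log\tanh\frac u4\Bigr)g'(u)\,du\Bigr\}\\
&\quad+2\sum_{m=2}^\infty\frac{\Lambda(m)}m\Phi_{m,n}(\chi)g(2\log m)
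-\Lambda(N/q)\Psi_n(\chi)g(0)-\frac{\delta_{N=1}}4\int_\R g(u)\,du,
\end{align*}
where
$$
C_1=2\gamma+\log\frac{4\pi}{N^2}+\frac12\sum_{p\mid N}\log p,\qquad
C_{-1}=\gamma+\log\frac{2\pi}N+\frac12\log\frac2{\gcd(2,N)}.
$$
\end{theorem}

\begin{remark}\label{rem:compare}
For minimal $\chi$, the coefficients $M$, $\mu$, $\Phi_{m,n}$, $\Psi_n$ and
$H_{t,n}$ are those of \cite[Theorem~1.7]{BLS20}. Only $H_{t,n}$ needs
translating, since it is written there in terms of $r=\ord_p(D/2)+1$. For odd
$p$ we have $r=\kappa+1$. For $p=2$ we have $r=\kappa$, $\kappa+1$ or $\kappa+2$
according as $\ord_2d=0$, $2$ or $3$. Wherever $\chi(z)$ contributes, the
argument of $\chi$ used there is congruent to $z$ modulo $p^s$. The condition
$(\frac np)=1$ imposed there for odd $p$ is automatic when $p\mid D$, and for
$e=2$, $p\nmid D$ it is contained in $B$.

Two terms differ from the statement in the arXiv text of \cite{BLS20}. First,
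the $\mu(\chi)$ term appears there only for $n=1$. It is needed for both signs,
because $T_{-1}$ fixes the constant function. Second, the constant there for
$n=1$ is $C_1+\frac12\log2$; its summand $\log\frac2N$ should be
$\log\frac{\sqrt2}N$. Both corrections agree with the unsieved formula
\cite[Theorem~2.1]{BLS20} at $N=1$, as one checks using \eqref{eq:digamma} below
and
$$
\frac1{2\pi}\int_\R h(r)\frac{\Gamma'}\Gamma(1+ir)\,dr
=\frac{h(0)}4-(\gamma+\log2)g(0)+\int_0^\infty g'(u)\log\sinh\frac u2\,du.
$$
\end{remark}

\section{The trace formula for class functions}\label{sec:general}
\subsection{Trace formula in general form from \cite{GJ79}}
Put $G=\PGL_2$, $\mathbf K=\mathrm O(2)\prod_p\GL_2(\Z_p)$,
$\nn(x)=\sm1x01$, $w=\sm0{-1}10$ and $J=\diag(-1,1)$. We use the measures $dx$
on $\R$ and $dy/|y|$ on $\R^\times$, and give $\Z_p$, $\Z_p^\times$ and
$\mathbf K$ volume $1$. On $G(\Ad)$ we use $|y|^{-1}dx\,d^\times y\,dk$ in the
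coordinates $\nn(x)\diag(y,1)k$. The height $\|\cdot\|$ of an adelic vector is
the product of the Euclidean norm at $\infty$ and the maximum norms at the
primes.

For $\nu\in\C$ and finite order characters $\xi_1,\xi_2$ of
$\Q^\times\bsl\Ad^\times$, consider the functions $v$ on $\GL_2(\Ad)$ with
$$
v\bigl(\sm ab0dx\bigr)=\xi_1(a)\xi_2(d)|a/d|^{\nu+1/2}v(x).
$$
Let $\rho_\nu$ be the direct sum of these representations over the ordered pairs
with $\xi_1\xi_2=\omega$. We identify the spaces for different $\nu$ by
restriction to $\mathbf K$. The intertwining operator $\MM(\nu)$ is the
meromorphic continuation of $\MM(\nu)v(x)=\int_\Ad v(w\nn(y)x)\,dy$. It takes
the data $(\xi_1,\xi_2,\nu)$ to $(\xi_2,\xi_1,-\nu)$.

Let $F$ be a smooth $\mathbf K$-finite function on $\GL_2(\Ad)$, compactly
supported modulo the center, which transforms by $\omega^{-1}$ under the center
and is invariant under conjugation by $\mathbf K$. For such $F$, the formula
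\cite[Theorem~6.33]{GJ79} is
\begin{equation}\label{eq:GJ}
\sum_\pi\tr\pi(F)=\I+\El+\Cu+\Eis.
\end{equation}
Here $\pi$ runs over the cuspidal and the one-dimensional automorphic
representations with central character $\omega$, and
\begin{align*}
\I&=\vol(G(\Q)\bsl G(\Ad))F(1),\qquad
\El=\int_{G(\Q)\bsl G(\Ad)}\sum_TF(x^{-1}Tx)\,dx,\\
\Cu&=\fp_{\nu=1}\int_{\Ad^\times}F(\nn(y))|y|^\nu\,d^\times y
+\sum_{1\ne y\in\Q^\times}\int_\Ad
F\bigl(\nn(-x)\diag(y,1)\nn(x)\bigr)\log\|(1,x)\|\,dx,\\
\Eis&=\frac1{4\pi}\int_\R\tr\bigl(\MM(ir)^{-1}\MM'(ir)\rho_{ir}(F)\bigr)\,dr
-\frac14\tr\bigl(\MM(0)\rho_0(F)\bigr).
\end{align*}
The sum in $\El$ is over the $T\in G(\Q)$ with no rational eigenvalue, and
$\fp$ denotes the constant term of the Laurent expansion.

\subsection{Test functions and the identity term}\label{ss:test}
Until the last step of the proof we assume that $g\in C_c^\infty(\R)$. Define
smooth, compactly supported functions $Q$ and $\phi$ on $[0,\infty)$ by
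\begin{equation}\label{eq:abel}
Q\bigl(4\sinh^2\tfrac u2\bigr)=g(u),\qquad
\phi(y)=-\frac1\pi\int_\R Q'(y+x^2)\,dx.
\end{equation}
Then $\int_\R\phi(y+x^2)\,dx=Q(y)$. For $\tau,\tau'\in\HH$ write
$\phi(\tau,\tau')=\phi\bigl(|\tau-\tau'|^2/(\Im\tau\,\Im\tau')\bigr)$, and let
matrices of negative determinant act on $\HH$ through $\bar\tau$. Put
$F_\infty(T)=\phi(i,Ti)$ if $\det T$ has sign $n$, and $F_\infty(T)=0$
otherwise. By Selberg's theory of point-pair invariants \cite[\S1.8]{Iwa02},
$F_\infty$ acts in a representation with Laplace eigenvalue $\frac14+r^2$ by
projecting onto the $\SO(2)$-fixed vectors and then applying
$h(r)\pi_\infty(\diag(n,1))$.

For each $p$, let $\theta_p$ be a locally constant class function on
$K=\GL_2(\Z_p)$ that transforms by $\chi_p$ under the scalars, with $\theta_p=1$
for $p\nmid N$. Extend it to a function $F_p$, supported on $\Q_p^\times K$,
that transforms by $\omega_p^{-1}$. Then $F_p$ acts as
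$\pi(\theta_p)=\int_K\theta_p(T)\pi(T)\,dT$. We take
$F=F_\infty\prod_pF_p$.

By strong approximation, the integral of a right $\mathbf K$-invariant function
over $G(\Q)\bsl G(\Ad)$ is its integral over $\PSL_2(\Z)\bsl\HH$, which has
area $\pi/3$. Hence
\begin{equation}\label{eq:I}
\I=\delta_{n=1}\frac\pi3\phi(0)\prod_p\theta_p(1)
=-\frac{\delta_{n=1}}{12}\prod_p\theta_p(1)
\int_\R\frac{g'(u)}{\sinh(u/2)}\,du.
\end{equation}

\subsection{Non-cuspidal contributions $\El$}
Let $X\in\Mat_2(\Z_p)$ be nonscalar modulo $p$. We call $X$
\begin{itemize}
\item \emph{null} if $p\mid\tr X$ and $p^2\mid\det X$;
\item \emph{ramified} if $p\mid\tr X$ and $\ord_p\det X=1$;
\item \emph{split} if its reduction has two distinct eigenvalues in $\F_p$;
\item \emph{inert} if its reduction has no eigenvalue in $\F_p$ and, for odd
$p$, $\tr X=0$.
\end{itemize}
Any $X$ that is nonscalar modulo $p$ has a cyclic vector, so it is
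$K$-conjugate to the companion matrix of its characteristic polynomial.

\begin{lemma}\label{lem:shape}
In the notation of \S\ref{ss:statement}, let $T\in\GL_2(\Z)$ have trace $t$ and
determinant $n$, and let $k$ be maximal such that $T$ is scalar modulo $p^k$.
Then $k\le f$ and $T=z+p^kX$. If $k<f$ then $X$ is null. If $k=f$ then $X$ is
split, ramified or inert according as $\eta=1$, $0$ or $-1$.
\end{lemma}
\begin{proof}
The binary quadratic form $[T_{21},T_{22}-T_{11},-T_{12}]$ has discriminant $D$,
and $p^k$ is the $p$-part of its content. So $k\le f$. Put $\ell'=\ell/p^f$ and
$y=p^{-f}\bigl(\frac{t+\sqrt D}2-z\bigr)$. Then $y=\frac12(\ell'\sqrt d-1)$ if
$p=2\nmid d$, $y=\ell'\sqrt{d/4}-1$ if $p=2=\ord_2d$, and
$y=\frac12\ell'\sqrt d$ otherwise. In each case the minimal polynomial of $y$ is
$p$-integral and of the type asserted for $k=f$. The matrix $X=p^{-k}(T-z)$ has
the eigenvalue $p^{f-k}y$. It differs by a scalar from an integral matrix that
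is nonscalar modulo $p$, and this scalar is $p$-integral because it is a
difference of eigenvalues. The lemma follows.
\end{proof}

Thus, for fixed $t$ and $n$, the value $\theta_p(T)$ depends only on $k$. We
denote it by $\theta_p[k]$ and put
\begin{equation}\label{eq:S}
S_p=\theta_p[f]+(p-\eta)\sum_{0\le k<f}p^{f-k-1}\theta_p[k].
\end{equation}
Note that $S_p=W_p$ for $p\nmid N$.

\begin{proposition}\label{prop:Ell}
We have $\El=\sum_tL(1,\psi_D)A_{t,n}(g)\prod_{p\mid N}S_p/W_p$, the sum being
over the $t\in\Z$ for which $D$ is not a square.
\end{proposition}
\begin{proof}
Put $\Gamma=\PSL_2(\Z)$. In view of the support of $F$,
$$
\El=\frac12\int_{\Gamma\bsl\HH}\sum_t
\sum_{\substack{T\in\GL_2(\Z)\\\tr T=t,\ \det T=n}}
\phi(\tau,T\tau)\prod_p\theta_p(T)\,\frac{dx\,dy}{y^2}
\qquad(\tau=x+iy).
$$
The quadratic form in the last proof identifies the $\Gamma$-conjugacy classes
of such $T$ with the classes of forms of discriminant $D$. Fix $c\mid\ell$ and
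consider the forms of content $\ell/c$. Let $\mathbf h$ be the narrow class
number of the order of discriminant $dc^2$.

If $D>0$ there are $\mathbf h$ classes. We may conjugate $T$ to
$\tau\mapsto\ee^u\tau$ or $\tau\mapsto-\ee^u\bar\tau$, where
$u=2\log\frac{|t|+\sqrt D}2$. In both cases
$\phi(\tau,T\tau)=\phi(4\sinh^2\frac u2+Dx^2/y^2)$. The centralizer has the
fundamental domain $1\le y<\epsilon^2$, where $\epsilon$ is the fundamental unit
of norm $1$ in the order. So each class unfolds to
$2D^{-1/2}A_{t,n}(g)\log\epsilon$.

If $D<0$ there are $2\mathbf h$ classes, and the centralizer has order
$\mathbf w/2$, where $\mathbf w$ is the number of units in the order. The
integral of $\phi(\tau,T\tau)$ over $\HH$ is $\pi|D|^{-1/2}A_{t,n}(g)$
\cite[\S10.6]{Iwa02}.

By Dirichlet's class number formula, in both cases these classes contribute
$$
\frac c\ell L\bigl(1,(\tfrac{dc^2}\cdot)\bigr)A_{t,n}(g)
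\prod_p\theta_p[\ord_p(\ell/c)].
$$
Since $cL\bigl(1,(\frac{dc^2}\cdot)\bigr)=L\bigl(1,(\frac d\cdot)\bigr)
\prod_{p\mid c}p^{\ord_pc-1}\bigl(p-(\frac dp)\bigr)$, the sum over $c\mid\ell$
is $\ell^{-1}L\bigl(1,(\frac d\cdot)\bigr)A_{t,n}(g)\prod_pS_p$.
\end{proof}

\subsection{Cuspidal contributions $\Cu$}
Put
$$
P_p(\nu)=(1-p^{-\nu})\sum_{k\ge0}\theta_p(\nn(p^k))p^{-k\nu},\qquad
R_p=\int_{\Z_p}\theta_p(J\nn(x))\,dx.
$$
Both equal $1$ for $p\nmid N$. Let $P=\prod_pP_p$.

\begin{proposition}\label{prop:C}
For $n=1$ and $n=-1$ respectively, we have
\begin{align*}
\Cu&=\bigl(\gamma P(1)+P'(1)\bigr)g(0)
-P(1)\int_0^\infty g'(u)\log\sinh\frac u2\,du,\\
\Cu&=-\frac{\log2}2\,g(0)\,\theta_2(J)\prod_{p>2}R_p
-\Bigl(\prod_pR_p\Bigr)\int_0^\infty g'(u)\log\Bigl(1+\cosh\frac u2\Bigr)du.
\end{align*}
\end{proposition}
\begin{proof}
For $c\ge0$, the mean of $\log\sqrt{c^2+y\cos^2\vartheta}$ over $\vartheta$ is
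$\log\frac12(c+\sqrt{c^2+y})$. So \eqref{eq:abel} gives, in polar coordinates,
\begin{equation}\label{eq:log}
\int_\R\phi(x^2)\log\sqrt{c^2+x^2}\,dx
=-\int_0^\infty g'(u)\log\frac{c+\sqrt{c^2+4\sinh^2(u/2)}}2\,du.
\end{equation}

A conjugate of $\diag(y,1)$ can lie in the support of $F$ only if $y$ is a unit
at every prime and has sign $n$. Hence for $n=1$ only the first term of $\Cu$
survives. It is the constant term at $\nu=1$ of
$\zeta(\nu)P(\nu)\int_\R\phi(x^2)|x|^{\nu-1}\,dx$, and we apply \eqref{eq:log}
with $c=0$.

For $n=-1$ only the term $y=-1$ survives. We have $\nn(-x)J\nn(x)=J\nn(2x)$, so
the product formula gives $\Cu=\int_\Ad F(J\nn(x))\log\|(2,x)\|\,dx$. On the
support, $x_p\in\Z_p$ for all $p$, and therefore
$$
\log\|(2,x)\|=\log\sqrt{4+x_\infty^2}-\delta_{2\mid x_2}\log2.
$$
If $2\mid x_2$ then $J\nn(x_2)$ is conjugate to $J$ in $\GL_2(\Z_2)$. Now apply
\eqref{eq:log} with $c=2$.
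\end{proof}

\section{Local test functions}\label{sec:local}
In \S\S\ref{ss:cuspidal}--\ref{ss:factors} we fix $p\mid N$ and write $\chi$ and
$\theta$ for $\chi_p$ and $\theta_p$. The letter $\pi$ denotes the smooth
vectors in an irreducible unitary representation of $\GL_2(\Q_p)$ with central
character $\omega_p$. We say that $\pi$ is \emph{relevant} if it is infinite
dimensional and twist minimal, with $a(\pi)=e$.

\subsection{Cuspidal vectors}\label{ss:cuspidal}
Suppose that $e\ge2$ and $s\le m$, where $m=\lfloor e/2\rfloor$. Put
$$
\uu=\begin{pmatrix}p^m\Z_p&p^m\Z_p\\p^{e-m}\Z_p&p^m\Z_p\end{pmatrix},
\qquad U=1+\uu.
$$
Call a $U$-fixed vector $v$ \emph{cuspidal} if $\int_{\Z_p}\pi(1+xY)v\,dx=0$ for
every nilpotent $Y\in\Mat_2(\Q_p)$ outside $\uu$. Let $V(\pi)$ be the space of
cuspidal vectors.

Let $\KK=K$ if $e$ is even, and let $\KK$ be generated by $K_0(p)$ and $\sm01p0$
if $e$ is odd. This group normalizes $\uu$, so it preserves $V(\pi)$. It is also
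transitive on the lines in $\Q_p^2$, so each of the groups $1+\Z_pY$ above
contains a $\KK$-conjugate of $\nn(p^{m-1}\Z_p)$. It therefore suffices to test
cuspidality on these conjugates.

\begin{proposition}\label{prop:cuspidal}
If $\pi$ is relevant then $\dim V(\pi)=\varphi(p^m)$. Otherwise $V(\pi)=0$.
\end{proposition}
\begin{proof}
Clearly $V(\pi)=0$ if $\pi$ is one dimensional, so assume that it is not. For
$j\ge m$, let $U_j$ be the subgroup of $K_0(p^j)$ with diagonal entries
congruent to $1$ modulo $p^m$. The group $K_0(p^j)$ acts on $\pi^{U_j}$ through
characters $\sm abcd\mapsto\psi(ad)^{-1}(\omega_p\psi^2)(d)$, with $\psi$ a
character modulo $p^m$. Applying (F1) to each $\pi\otimes\psi$, we get
\begin{equation}\label{eq:dim}
\dim\pi^{U_j}=\sum_{\psi\bmod p^m}\max\{j+1-a(\pi\otimes\psi),0\}.
\end{equation}
Diagonal matrices conjugate $U$ to $U_e$, and $U\nn(p^{m-1}\Z_p)$ to $U_{e-1}$.
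If $\pi$ is relevant then $\pi^{U_e}\ne0$ and $\pi^{U_{e-1}}=0$ by
\eqref{eq:dim}, so $V(\pi)=\pi^U\ne0$.

Conversely, suppose that $V(\pi)\ne0$. Let $\psi$ be any character of
$\Q_p^\times$, and put $c=a(\pi\otimes\psi)$. The newvector of $\pi\otimes\psi$,
viewed as a vector of $\pi$, is fixed by $\sm1{\Z_p}01$ and $\sm10{p^c\Z_p}1$.
Its translates span $\pi$, so one of them is not orthogonal to $V(\pi)$. That
translate is fixed by $1+\Z_pY$ and $1+\Z_pY'$, where $Y$ and $Y'$ are nilpotent
and $\tr YY'=p^c$. By the definition of cuspidality, $Y$ and $Y'$ lie in $\uu$.
This forces $p^e\mid\tr YY'$. (For odd $e$, note that the diagonal entries of a
nilpotent element of $\uu$ are divisible by $p^{m+1}$.) Thus
$a(\pi\otimes\psi)\ge e$ for all $\psi$, and \eqref{eq:dim} becomes
$$
\dim\pi^U=\#\{\psi\bmod p^m:a(\pi\otimes\psi)=e\}\le\varphi(p^m).
$$

On the other hand, $\nn(\Z_p)$ acts on $V(\pi)$ through characters of order
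exactly $p^m$. There are $\varphi(p^m)$ such characters, and the diagonal
matrices in $K$ permute them transitively. Hence $\dim V(\pi)\ge\varphi(p^m)$,
and equality holds throughout. Taking $\psi=1$ gives $a(\pi)=e$, so $\pi$ is
relevant.
\end{proof}

\subsection{The function $\theta$}\label{ss:theta}
Assume that $\chi$ is admissible. We choose $\theta$ as follows.
\begin{itemize}
\item If $s=e$, it is the character of $K$ induced from the character
$\sm abcd\mapsto\chi(d)$ of $K_0(p^e)$.
\item If $s<e=1$, then $\theta(T)+2$ is the number of $T$-stable lines in
$\F_p^2$.
\item If $s<e$ and $e\ge2$, the projection onto $V(\pi)$ is given by a function
on $K$ that does not depend on $\pi$. (It is written out in the proof of
Proposition~\ref{prop:values}.) We average this function under conjugation by
$K$ and divide by $\varphi(p^m)$.
\end{itemize}

\begin{lemma}\label{lem:trace}
We have $\tr\pi(\theta)=1$ if $\pi$ is relevant, $\tr\pi(\theta)=\mu(\chi)$ if
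$\pi$ is one dimensional and unramified, and $\tr\pi(\theta)=0$ otherwise. If
$s<e$ and $e\ge2$, then $\pi(\theta)=0$ for every principal series $\pi$.
\end{lemma}
\begin{proof}
If $s=e$, the trace is the dimension of the space in (F1) with $j=e$. This is
$\delta_{a(\pi)=e}$, or $0$ for one-dimensional $\pi$. If $s<e=1$, the trace is
$\dim\pi^{K_0(p)}-2\dim\pi^K$. This is $\delta_{a(\pi)=1}$, or $-\dim\pi^K$ for
one-dimensional $\pi$. In these two cases twist minimality is automatic, by the
observations following (F2). The remaining case is
Proposition~\ref{prop:cuspidal}, since a twist-minimal principal series has
$a(\pi)=s$.
\end{proof}

Put $k_0=e$ if $s=e$, and $k_0=\lceil e/2\rceil$ if $s<e$.

\begin{proposition}\label{prop:values}
Let $T=z+p^kX\in K$, where $z\in\Z_p$, $k\ge0$, and $X$ is null, ramified, split
or inert. If $k\ge k_0$ then $\theta(T)=M\chi(z)$, and $\theta(1)=M$. If $k<k_0$
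then $\theta(T)$ is given by Table~\ref{tab:theta}, and it vanishes for the
values of $k$ not listed there.
\end{proposition}

\begin{table}[ht]
\begin{small}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llcccc}\toprule
case&$k$&null&ramified&split&inert\\\midrule
$s=e$&$k_0-1$&$p^{e-1}$&$p^{e-1}$&$\ast$&$0$\\
&$<k_0-1$&$0$&$0$&$\ast$&$0$\\\midrule
$s<e$, $e=1$ or even&$k_0-1$&$-\frac M{p-1}$&$-\frac M{p-1}$&$0$&$\dagger$\\
\midrule
$s<e$, $e\ge3$ odd&$k_0-1$&$(1-p)p^{e-3}$&$(1-p)p^{e-3}$&$(p-1)^2p^{e-3}$
&$(1-p^2)p^{e-3}$\\
&$k_0-2$&$(1-p)p^{e-3}$&$p^{e-3}$&$0$&$0$\\\bottomrule
\end{tabular}
\end{small}
\medskip
\caption{The value $\theta(T)$ is $\chi(z)$ times the entry, with two
exceptions. At $\ast$ it is $p^k(\chi(x_1)+\chi(x_2))$, where $x_1,x_2\in\Z_p$
are the eigenvalues of $T$. At $\dagger$ it is $-2$ if $e=1$, and $2B$ (with
$n=\det T$) if $e$ is even.}
\label{tab:theta}
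\end{table}

\begin{proof}
The case $s<e=1$ is immediate from the definition.

\emph{The case $s=e$.} Here $\theta(T)$ is the sum, over the $T$-stable lines in
$(\Z/p^e\Z)^2$, of $\chi$ at the eigenvalue of $T$ on the quotient. If $k\ge e$
then all $M$ lines are stable. If $k<e$, a line is stable when its reduction
modulo $p^{e-k}$ is $X$-stable. Since $X$ is conjugate to a companion matrix,
these reductions correspond to the roots $y$ of its characteristic polynomial
modulo $p^{e-k}$. Therefore
$$
\theta(T)=p^k\sum_y\chi(z+p^ky).
$$
There are two roots if $X$ is split and none if $X$ is inert. Let $X$ be null or
ramified. For $k=e-1$ the only root is $0$. For $k<e-1$ the set of roots is
invariant under translation by $p^{e-k-1}$, so the sum vanishes because $\chi$
is primitive.

\emph{The case $s<e=2$.} The space $V(\pi)$ is the sum of the cuspidal
constituents of the $\GL_2(\F_p)$-module $\pi^U$. These have dimension $p-1$, so
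$\theta$ is the sum of the cuspidal characters with central character $\chi$.
They are indexed by the pairs $\{\varsigma,\varsigma^p\}$ of distinct characters
of $\F_{p^2}^\times$ that extend $\chi$ \cite[\S6]{BH06}. Their values are
$(p-1)\chi(z)$ at a scalar $z$, $-\chi(z)$ at $z$ times a nontrivial unipotent,
$0$ at a split element, and $-\varsigma(y)-\varsigma(y)^p$ at an element with an
eigenvalue $y\notin\F_p$. There are $p+1$ extensions of $\chi$ in all, and their
values at such a $y$ sum to $0$. The excluded ones, with
$\varsigma=\varsigma^p$, are $y\mapsto\psi(y^{p+1})$ with $\psi^2=\chi$. This
gives the stated values.

\emph{The case $s<e=2m$, $m\ge2$.} The characters of
$(1+p^{m-1}\Mat_2(\Z_p))/U$ are
$1+p^{m-1}X\mapsto\exp(2\pi i\tr(\beta X)/p)$, with $\beta\in\Mat_2(\F_p)$. Such
a character is trivial on some $K$-conjugate of $\nn(p^{m-1}\Z_p)$ exactly when
$\beta$ has a stable line. So $V(\pi)$ is the sum of the eigenspaces for which
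$\beta$ has no stable line. Let $\BB$ be the set of such $\beta$ with
$\exp(2\pi i\tr(\beta)/p)=\chi(1+p^{m-1})$. Then $\theta$ is supported on
$\Z_p^\times(1+p^{m-1}\Mat_2(\Z_p))$, which has index $(p^2-1)p^{3m-5}$ in $K$,
and
$$
\theta\bigl(z(1+p^{m-1}X)\bigr)=(p+1)p^{e-4}\chi(z)\Sigma(X),\qquad
\Sigma(X)=\sum_{\beta\in\BB}\exp\bigl(2\pi i\tr(\beta X)/p\bigr).
$$
Each irreducible quadratic is the characteristic polynomial of $p(p-1)$
matrices, and for $p=2$ admissibility means that $\tr\beta=1$. Hence
$\Sigma(0)=|\BB|=p(p-1)^2/\gcd(2,p-1)$, which gives $\theta(1)=M$.

The function $\Sigma$ is invariant under conjugation, and
$\sum_{x\in\F_p}\Sigma\bigl(X+\sm0x00\bigr)=0$ for all $X$. Taking $X=0$ shows
that $\Sigma=-|\BB|/(p-1)$ at nonzero nilpotents. Taking $X$ diagonal shows that
$\Sigma=0$ at split elements.

Now let $X$ be inert. If $p=2$ then $X$ is conjugate to $X+1$ modulo $2$, while
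$\Sigma(X+1)=-\Sigma(X)$, so $\Sigma(X)=0$. If $p$ is odd, restrict $\Sigma$ to
the matrices of trace $0$, where we may replace each $\beta$ by
$\beta-\frac12\tr\beta$. This shows that the restriction has sum $0$ and is
invariant under scaling. It is therefore constant on the $|\BB|$ inert elements.
There are $p^2-1$ nonzero nilpotents, so $1-(p+1)+\Sigma(X)=0$, that is,
$\Sigma(X)=p$.

\emph{The case $s<e=2m+1$, $m\ge1$.} Let $U^+$ be the group of matrices
$1+p^{m-1}\sm{pa}b{pc}{pd}$ with $a,b,c,d\in\Z_p$. The pair $(b,c)$ identifies
$U^+/U$ with $\F_p^2$, and the $\KK$-conjugates of $\nn(p^{m-1}\Z_p)$ map onto
the two axes. So $V(\pi)$ is the sum of the eigenspaces for the characters that
are nontrivial on both axes. Summing these characters, we define
$$
\vartheta(zT)=\chi(z)(p\delta_{p\mid b}-1)(p\delta_{p\mid c}-1)
\qquad(z\in\Z_p^\times,\ T\in U^+),
$$
and $\vartheta=0$ elsewhere. This function is invariant under conjugation by
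$K_0(p)$, and $\Z_p^\times U^+$ has index $(p+1)\varphi(p^m)p^{e-3}$ in $K$.
Hence
$$
\theta(T)=p^{e-3}\sum_{x\in K/K_0(p)}\vartheta(x^{-1}Tx),
$$
a sum over the $p+1$ lines in $\F_p^2$.

If $k>m$ then $p$ divides $b$ and $c$ for every line, so $\theta(T)=M\chi(z)$.
If $k=m$ then $p\mid b$ for every line, and $p\mid c$ exactly for the $X$-stable
lines. If there are $j$ of these, the sum is $(p-1)(pj-p-1)\chi(z)$. If $k=m-1$
and $X$ is null or ramified, then only the kernel of $X$ modulo $p$ contributes.
For this line $p\nmid b$, and $p\mid c$ if and only if $p^2\mid\det X$. In all
other cases no conjugate of $T$ lies in $\Z_p^\times U^+$.
\end{proof}

\subsection{$P_p$, $R_p$ and $S_p$}\label{ss:factors}
\begin{lemma}\label{lem:PR}
We have $P_p(1)=\Phi_{1,1}(\chi)$, $R_p=\Phi_{1,-1}(\chi)$ and
$$
-\frac{P_p'(1)}{\log p}=\begin{cases}2e-1&\text{if }s=e,\\
\Psi_1(\chi)-\delta_{e=1}&\text{if }s<e.\end{cases}
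$$
If $p=2$, then $\theta(J)=2\Phi_{1,-1}(\chi)$ for $s=e$, and
$\theta(J)=\delta_{e\le3}$ for $s<e$.
\end{lemma}
\begin{proof}
The null column of Table~\ref{tab:theta} gives, in its three cases,
$$
P_p(\nu)=p^{e(1-\nu)}+p^{(e-1)(1-\nu)},\qquad
\frac{M(p^{1-\nu}-1)}{(p-1)p^{(k_0-1)\nu}},\qquad
\frac{M(p^{2-2\nu}-1)}{(p^2-1)p^{(k_0-2)\nu}}.
$$
This proves the claims about $P_p$. Next write $J\nn(x)=1+p^kX$. For odd $p$ we
have $k=0$ with $X$ split, and the table gives $R_p$. For $p=2$ and even $x$ we
have $k=1$ with $X$ split, which gives $\theta(J)$. For $p=2$ and odd $x$ we
have $k=0$ with $X$ null. The value of $\theta$ is then $0$ if $s=e$, since this
forces $e\ge2$, and it is $-\delta_{e\le3}$ if $s<e$. Finally, $R_2$ is the mean
of the values for even and odd $x$.
\end{proof}

\begin{lemma}\label{lem:H}
We have $S_p=W_pH_{t,n}(\chi)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:shape} and Proposition~\ref{prop:values},
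$\theta[k]=\chi(z)\theta(\nn(p^k))$ for $k<f$. If $f\ge k_0$, then \eqref{eq:S}
and the definition of $P_p$ give
$$
\frac{S_p}{\chi(z)}=M+\frac{p-\eta}{p-1}\bigl(p^fP_p(1)-M\bigr)
=W_p\Bigl(P_p(1)+\alpha\frac{M-P_p(1)}{p-1}\Bigr).
$$
(This is an instance of Shalika's germ expansion.) Since $P_p(1)=2\delta_{s=e}$,
we obtain the first line of \eqref{eq:Hprim} or \eqref{eq:Himprim}.

If $s<e$, $e\ge3$ is odd and $f=k_0-1$, then $\kappa\ge e-1$, and two terms of
\eqref{eq:S} survive. They give
$$
\frac{S_p}{\chi(z)}=(p-1)p^{e-3}\bigl((p\eta-1)-(p-\eta)\bigr)
=\frac{(\eta-1)M}{p-1}.
$$

In all other cases $S_p=\theta[f]$ is a single value from
Proposition~\ref{prop:values}. Suppose that $s=e$. If $\eta=1$ then $W_p=p^f$,
which gives the second line of \eqref{eq:Hprim}. Otherwise the value is nonzero
only for $\kappa=2e-1$, and then $p^{e-1}=2W_p-\frac{M-2}{p-1}$, as required.
Suppose that $s<e$. The value is $(\eta-1)\chi(z)M/(p-1)$ if $\kappa\ge e-1$, it
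is $(1-\eta)B$ if $\kappa=e-2$, and it is $0$ otherwise. This is
\eqref{eq:Himprim}.
\end{proof}

\subsection{Continuous spectrum $\Eis$}
We return to the global setting, with $\chi$ admissible and the $\theta_p$ as in
\S\ref{ss:theta}. Put $E=\log p\prod_{p'\mid q}\Psi_n(\chi_{p'})$ if $N=pq$ for
a prime $p\nmid q$, and $E=0$ otherwise.

\begin{proposition}\label{prop:Eis}
We have
\begin{multline*}
\Eis=\Phi_{1,n}(\chi)\Bigl\{\Bigl(\gamma+\log\frac{4\pi}N\Bigr)g(0)
-\int_0^\infty g'(u)\log\tanh\frac u4\,du\Bigr\}\\
+2\sum_{m=2}^\infty\frac{\Lambda(m)}m\Phi_{m,n}(\chi)g(2\log m)
-Eg(0)-\frac{\delta_{N=1}}4h(0).
\end{multline*}
\end{proposition}
\begin{proof}
The local components of $\rho_{ir}$ are irreducible unitary principal series. If
$s<e$ and $e\ge2$ at some prime, then both sides vanish, by
Lemma~\ref{lem:trace}. So assume that $N=qN'$ with $N'$ squarefree and prime to
$q$.

The operators $\MM^{-1}\MM'$ and $\MM(0)$ commute with $\mathbf K$, so their
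traces against $\rho_{ir}(F)$ may be computed on the subspaces in the proof of
Lemma~\ref{lem:trace}. By (F1) and (F2), a pair $(\xi_1,\xi_2)$ contributes only
if both characters are unramified outside $q$ and exactly one is ramified at
each $p\mid q$. Such pairs correspond to the ways of splitting
$\prod_{p\mid q}\chi_p$ into two subproducts $\chi'$ and $\chi''$. The quotient
$\xi_1/\xi_2$ corresponds to the even primitive character
$\xi=\chi'\overline{\chi''}$ modulo $q$, and $F_\infty$ supplies the factor
$\chi'(n)h(r)$. Since $\chi'(n)=\chi''(n)$, we have
\begin{equation}\label{eq:charsum}
\sum_{\chi',\chi''}\chi'(n)\xi(m)=\sum_{\chi',\chi''}\chi'(n)\overline{\xi(m)}
=\prod_{p\mid q}\Phi_{m,n}(\chi_p).
\end{equation}

We compute the local intertwining integrals. At $\infty$ we get the factor
$\int_\R(1+x^2)^{-\nu-1/2}\,dx=\sqrt\pi\,\Gamma(\nu)/\Gamma(\nu+\frac12)$.

Let $p\mid q$, and let $v$ be the newvector. If $\xi_1$ is unramified at $p$,
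then $v|_K$ is supported on $K_0(p^e)$, and $\MM v(w^{-1})=p^{-e}v(1)$. If
$\xi_2$ is unramified at $p$, then $v|_K$ is supported where the lower left
entry is a unit, and $\MM v(1)=v(w)$. In both cases the factor is independent of
$\nu$.

Let $p\nmid q$, let $v$ be fixed by $K_0(p)$, and put $y=\xi(p)p^{-2\nu}$.
Integrating over $\Z_p$ and over the shells $|x|=p^j$, $j\ge1$, we find that
$$
\MM v(1)=v(w)+\Bigl(1-\frac1p\Bigr)\frac y{1-y}\,v(1).
$$
So the spherical vector is multiplied by $(1-y/p)/(1-y)$. The vector orthogonal
to it, with $v(1)=p$ and $v(w)=-1$, acquires the further factor
$\sigma_p(\nu)=(y-1/p)/(1-y/p)$. For $p\mid N'$, the function $\theta_p$ counts
these two lines with the signs $-1$ and $+1$ respectively.

Thus each pair $(\chi',\chi'')$ contributes one line for each $b\mid N'$, whose
sign is the M\"obius function of $N'/b$. By the functional equation of
$L(2\nu,\xi)$, the operator $\MM(\nu)$ is given on this line by a constant
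multiple of $c(\nu)\prod_{p\mid b}\sigma_p(\nu)$, where
$$
c(\nu)=\Bigl(\frac\pi q\Bigr)^{2\nu}
\frac{\Gamma(\frac12-\nu)L(1-2\nu,\bar\xi)}{\Gamma(\frac12+\nu)L(1+2\nu,\xi)}.
$$
The constant is $1$ if $q=1$. The signed sum over $b$ of the logarithmic
derivatives is $c'/c$ if $N'=1$, it is $\sigma_p'/\sigma_p$ if $N'=p$ is prime,
and it is $0$ otherwise.

If $N'=p$, then $\frac{\sigma_p'}{\sigma_p}(ir)
=-2\log p\sum_{k\in\Z}p^{-|k|}\xi(p)^kp^{-2ikr}$, so that
$$
\frac1{4\pi}\int_\R h(r)\frac{\sigma_p'}{\sigma_p}(ir)\,dr
=-\log p\sum_{k\in\Z}p^{-|k|}\xi(p)^kg(2k\log p).
$$
By \eqref{eq:charsum}, the term $k=0$ gives $-Eg(0)$ and the others give the sum
over $m$.

If $N'=1$, we use the integral $\frac{\Gamma'}\Gamma(\frac12+ir)
=-\gamma-\log4+\int_0^\infty\frac{1-\ee^{-iru}}{2\sinh(u/2)}\,du$. After an
integration by parts it gives
\begin{equation}\label{eq:digamma}
\frac1{2\pi}\int_\R h(r)\frac{\Gamma'}\Gamma\bigl(\tfrac12+ir\bigr)\,dr
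=-(\gamma+\log4)g(0)+\int_0^\infty g'(u)\log\tanh\frac u4\,du.
\end{equation}
Moving the contour to $\Im r=-1$ and expanding the Dirichlet series, we also get
$$
\frac1{2\pi}\,\mathrm{p.v.}\!\int_\R h(r)\frac{L'}L(1+2ir,\xi)\,dr
=\frac{\delta_{q=1}}4h(0)-\sum_{m\ge2}\frac{\Lambda(m)\xi(m)}mg(2\log m),
$$
where the first term is the half residue at $r=0$. With \eqref{eq:charsum},
these identities show that the integral in $\Eis$ equals the stated expression
minus $\frac14\delta_{N=1}h(0)$.

Finally, only pairs with $\xi_1=\xi_2$ contribute to $\tr(\MM(0)\rho_0(F))$, and
this forces $q=1$. Then $c(0)=-1$ and $\sigma_p(0)=1$, so the trace is
$-\delta_{N=1}h(0)$. This supplies the missing $\frac14\delta_{N=1}h(0)$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref*{thm:main}}
Suppose first that $\chi$ is not admissible at $p$. If $s<e<2s$, then by (F2)
any representation of exponent $e$ is a ramified twist of $\mathrm{St}$ or a
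principal series with both characters ramified, and neither is twist minimal. If
$p=2$, $e=2m\ge4$ and $s<m$, then the set $\BB$ in the proof of
Proposition~\ref{prop:values} is empty, because the only irreducible quadratic
over $\F_2$ has trace $1$. So $V(\pi)=0$ for all $\pi$, and no $\pi$ is relevant
by Proposition~\ref{prop:cuspidal}. In both cases $\Amin_\lambda(\chi)=\{0\}$.

Now let $\chi$ be admissible and $g\in C_c^\infty(\R)$. By \S\ref{ss:test} and
Lemma~\ref{lem:trace}, the cuspidal representations in \eqref{eq:GJ} give the
left-hand side of the theorem. The only one-dimensional representation that can
contribute is the trivial one, and it gives
$\mu(\chi)h(i/2)=\mu(\chi)\int_\R g(u)\cosh(u/2)\,du$. The identity term is
\eqref{eq:I} with $\prod_p\theta_p(1)=M(\chi)$. The sum over $t$ comes from
Proposition~\ref{prop:Ell} and Lemma~\ref{lem:H}.

It remains to add Propositions~\ref{prop:C} and \ref{prop:Eis}, using
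Lemma~\ref{lem:PR}. Suppose that $N=q$. For $n=1$ we have
$P'(1)=\Phi_{1,1}(\chi)\bigl(\frac12\sum_{p\mid N}\log p-\log N\bigr)$, which
gives $C_1$. For $n=-1$ we have
$\theta_2(J)\prod_{p>2}R_p=\gcd(2,N)\Phi_{1,-1}(\chi)$, which gives $C_{-1}$,
and the two integrals combine because
$(1+\cosh\frac u2)\tanh\frac u4=\sinh\frac u2$.

Suppose that $N\ne q$. Then $P_p(1)=R_p=0$ for each $p\mid N/q$. So $\Cu=E=0$
unless $N/q$ is a power of a prime $p$. In that case Lemma~\ref{lem:PR} gives,
for both values of $n$,
$$
\Cu=-g(0)\log p\,\bigl(\Psi_n(\chi_p)-\delta_{e=1}\bigr)
\prod_{p'\mid N,\ p'\ne p}\Psi_n(\chi_{p'}).
$$
Hence $\Cu-Eg(0)=-\Lambda(N/q)\Psi_n(\chi)g(0)$. This proves the theorem for
$g\in C_c^\infty(\R)$.

Finally, let $(g,h)$ be any pair of trace class, with $\delta<1$. Choose an even
$b\in C_c^\infty(\R)$ with $b(0)=\int_\R b=1$, and let $g_j\in C_c^\infty(\R)$
be the convolution of $g(u)b(u/j)$ with $jb(ju)$. Its Fourier transform is
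$$
h_j(r)=\frac{\hat b(r/j)}{2\pi}\int_\R h(r-x/j)\,\hat b(x)\,dx.
$$
So $h_j\to h$ pointwise in the strip, and $h_j(r)\ll(1+|r|)^{-2-\delta}$ there,
uniformly in $j$. By Fourier inversion and a shift of contour, $g_j\to g$ and
$g_j'\to g'$ pointwise, with the uniform bounds
$$
g_j(u),\,g_j'(u)\ll\ee^{-(1+\delta)|u|/2}\qquad\text{and}\qquad
g_j'(u)\ll|u|^{\delta/2}.
$$
There are $O(X)$ eigenvalues $\lambda\le X$ \cite[Ch.~7]{Iwa02}, the
coefficients $H_{t,n}(\chi)$ are bounded in $t$, and
$L(1,\psi_D)\ll_\varepsilon|D|^\varepsilon$. Dominated convergence therefore
applies to every term of the formula for $(g_j,h_j)$, and the theorem follows.
\hfill$\square$

\end{document}
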